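\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Linear rigidity matroids: a trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical sources of abstract $d$-rigidity matroids are bar-joint rigidity, hyperconnectivity and the cofactor matrices of bivariate splines. Tyomkyn recently described all linear representations of abstract $2$-rigidity matroids. We do the same in every higher dimension, up to a bounded number of vertices. Over fields of characteristic other than $2$, we prove the following.
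\begin{itemize}
\item After deleting at most $c$ vertices, every representation of an abstract $d$-rigidity matroid is a rigidity, hyperconnectivity or cofactor matrix. The constant $c$ depends neither on $d$, nor on the field, nor on the number of vertices.
\item For $d\geq4$ and at least $d+c+8$ vertices, no representable abstract $d$-rigidity matroid is strictly freer than the generic cofactor matroid. This is a step towards Whiteley's maximality conjecture.
\item The representable $d$-rigidity families are exactly those obtained by evaluating one of the three matrices at generic points of an irreducible non-degenerate variety.
\end{itemize}
The first statement fails in characteristic $2$, and it fails with $c=0$. The proofs identify representations with finite families of pairwise incident subspaces, whose irreducible complex counterparts were classified by Morin.
\end{abstract}

\maketitle

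\section{Introduction}

Abstract rigidity matroids were introduced by Graver~\cite{Gra91} in order to separate the combinatorics of rigid frameworks from their geometry. We use an equivalent definition due to Nguyen~\cite{Ngu10}. A matroid on the edges of $K_n$, $n\geq d+2$, is an \emph{abstract $d$-rigidity matroid} if
\begin{enumerate}
\item[(A1)] its rank is $dn-\binom{d+1}{2}$, and
\item[(A2)] each copy of $K_{d+2}$ is a circuit.
\end{enumerate}
Three kinds of matrices are known to produce such matroids: rigidity matrices, Kalai's hyperconnectivity matrices~\cite{Kal85} and Whiteley's cofactor matrices~\cite{Whi96}. Their generic column matroids are denoted by $R_{d,n}$, $H_{d,n}$ and $C_{d,n}$. We write $M\preceq N$, and call $N$ \emph{freer} than $M$, if all $M$-independent sets are $N$-independent. A central problem in the area is the following.

\begin{conj}[Whiteley~\cite{Whi96}]\label{conj:W}
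Every abstract $d$-rigidity matroid $M$ on $n$ vertices satisfies $M\preceq C_{d,n}$.
\end{conj}

The case $d=3$ was proved by Clinch, Jackson and Tanigawa~\cite{CJT22}. One obstacle in general is that the axioms leave a lot of room, as the constructions of Dewar and Vermant~\cite{DV26} show. Several neighbouring maximality conjectures have recently been refuted~\cite{BT26,Tyo26c}.

Linear matroids behave better. Tyomkyn~\cite{Tyo26b} proved that every representable abstract $2$-rigidity matroid is represented by a rigidity matrix, along with a similar theorem for birigidity. For $d\geq3$ a single kind of matrix cannot suffice, and it is natural to ask whether the three known kinds are the only ones. Our main result says that they are, in all dimensions at once.

Two matrices are \emph{equivalent} if they differ by invertible row operations, column scalings and zero rows. To \emph{delete} a vertex is to remove the columns of the edges containing it.

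\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $d\geq3$, and let $\mathcal A$ be a representation of an abstract $d$-rigidity matroid over a field $\F$ of characteristic other than $2$. After deleting at most $c$ vertices, $\mathcal A$ is equivalent to a rigidity matrix, a hyperconnectivity matrix or a cofactor matrix over $\F$.
\end{theorem}

Both caveats are needed. In Section~\ref{sec:examples} we give arbitrarily large representations from which a vertex has to be deleted. We also give a fourth construction, in characteristic $2$, which exists for every $d\geq3$. From dimension four on, the cofactor outcome requires no deletion.

\begin{theorem}\label{thm:cofactor}
The constant $c$ can be chosen so that, for $d\geq4$, one of the following holds in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] After deleting at most $c$ vertices, $\mathcal A$ is equivalent to a rigidity or hyperconnectivity matrix over $\F$.
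\item[(ii)] $\mathcal A$ itself is equivalent to a cofactor matrix over $\F$.
\end{enumerate}
\end{theorem}

Let $G_d$ be obtained from $K_{6,6}$ by adding $d-4$ vertices adjacent to all other vertices.

\begin{corollary}\label{cor:maximal}
Let $d\geq4$ and $n\geq d+c+8$. Let $M$ be an abstract $d$-rigidity matroid on $n$ vertices, representable in a characteristic other than $2$. If all copies of $G_d$ are $M$-independent, then $M\preceq C_{d,n}$. In particular, $M$ is never strictly freer than $C_{d,n}$.
\end{corollary}

A \emph{$d$-rigidity family}~\cite{Kal85,Tyo26a} is a class $\mathcal F$ of finite graphs whose copies in $K_n$ form the independent sets of an abstract $d$-rigidity matroid $M_n$, for each $n\geq d+2$. The generic matroids give families $\mathcal R_d$, $\mathcal H_d$ and $\mathcal C_d$. By~\cite{Tyo26b}, the only representable $2$-rigidity families are $\mathcal R_2$ and $\mathcal H_2$.

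More generally, let $X$ be an irreducible affine variety over an algebraically closed field $K$. Evaluating the three matrices at independent generic points of $X$ gives a family $\mathcal R_d(X)$ if $X$ spans $K^d$ affinely, a family $\mathcal H_d(X)$ if $X$ spans $K^d$ linearly, and a family $\mathcal C_d(X)$ if $X$ spans $K^2$ affinely.

\begin{theorem}\label{thm:families}
Let $d\geq3$, and let $\mathcal F$ be a $d$-rigidity family in which every $M_n$ is representable in some characteristic other than $2$. Then $\mathcal F$ equals $\mathcal R_d(X)$, $\mathcal H_d(X)$ or $\mathcal C_d(X)$ for some $X$. In particular, $\mathcal F$ is contained in $\mathcal R_d$, $\mathcal H_d$ or $\mathcal C_d$.

If every $M_n$ is representable in characteristic $0$, then $\mathcal F$ contains the rigidity family of the moment curve $\{(t,t^2,\ldots,t^d)\}$.
\end{theorem}

We do not prove Conjecture~\ref{conj:W}, even for linear matroids. For the families in Theorem~\ref{thm:families}, it reduces to the two inclusions $\mathcal R_d\subseteq\mathcal C_d$ and $\mathcal H_d\subseteq\mathcal C_d$. Our proof gives no numerical value of $c$.

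The argument starts from the star bases of~\cite{Tyo26b}. We use them to turn a representation into a family of pairwise incident $d$-dimensional subspaces of a $\binom{d+1}{2}$-dimensional space. Such families have a long history. Morin classified the \emph{irreducible} algebraic families of pairwise incident complex planes~\cite{Mor30}, and later treated subspaces of any dimension~\cite{Mor41}; see~\cite{Sie12} for a modern account. For an irreducible family over $\mathbb C$, the list of three constructions is thus classical, and we claim no novelty there. O'Grady~\cite{OG13} showed that a finite \emph{maximal} family of pairwise incident complex planes has at most $20$ members. Over finite fields, related results are known for dual arcs of nearly maximum size~\cite{KSS}.

A matroid gives an arbitrary finite family, and the larger families containing it may be reducible. We therefore have to exclude mixtures of the three constructions, handle positive characteristic, and keep the number of exceptional vertices independent of $d$. We do not use Morin's theorems. A sequel on higher dimensions and related work of Garamv\"olgyi and Vermant are announced in~\cite{Tyo26b}; we have seen neither.

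Section~\ref{sec:normal} sets up the normal form. Section~\ref{sec:three} treats $d=3$, and Section~\ref{sec:higher} deduces Theorem~\ref{thm:main}. The remaining results are proved in Section~\ref{sec:cofactor}, and Section~\ref{sec:examples} contains the two examples.

\subsection*{Statement on AI use}
This paper was written by an AI model. Its proofs have not been checked by computer.

\section{Abstract $d$-rigidity}\label{sec:normal}

In this section $d\geq2$, the field is arbitrary, and $D=\binom{d+1}{2}$. We abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$.

\subsection{The standard matrices and the star normal form}

Let $V$ be an ordered set with $|V|\geq d+2$. Given vectors $w_{ij}\in\F^d$ for all ordered pairs of distinct vertices, let $\mathcal A(w)$ be the matrix with a block of $d$ rows for each vertex and a column for each edge. For $i<j$, the column $ij$ has $w_{ij}$ in block $i$, $-w_{ji}$ in block $j$, and zeros elsewhere.

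\begin{definition}[The standard matrices]
The matrix $\mathcal A(w)$ is
\begin{itemize}
\item a \emph{rigidity matrix} if $w_{ij}=w_{ji}=p_i-p_j$ for $i<j$, where $p_i\in\F^d$;
\item a \emph{hyperconnectivity matrix} if $w_{ij}=p_j$ for all $i\neq j$, where $p_i\in\F^d$;
\item a \emph{cofactor matrix} if $w_{ij}=w_{ji}=(s^{d-1},s^{d-2}t,\ldots,t^{d-1})$ for $i<j$, where $p_i\in\F^2$ and $(s,t)=p_i-p_j$.
\end{itemize}
The $p_i$ are required to be in general position: linearly in the second case, and affinely in the other two.
\end{definition}

With indeterminates over $\mathbb Q$ as parameters, these matrices define $R_{d,n}$, $H_{d,n}$ and $C_{d,n}$, which are abstract $d$-rigidity matroids~\cite{Gra91,Kal85,Whi96}. All minors are integer polynomials in the parameters. Hence the generic matroid is freer than the column matroid of any standard matrix of the same kind, over any field.

We call $w$ a \emph{star form} if
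\begin{enumerate}
\item[(S1)] for each $i$, any $d$ of the vectors $w_{ij}$ are linearly independent, and
\item[(S2)] each copy of $K_{d+2}$ is dependent in $\mathcal A(w)$.
\end{enumerate}
By the previous paragraph, the standard matrices come from star forms.

\begin{lemma}[Star normal form]\label{lem:star}
Every representation of an abstract $d$-rigidity matroid is equivalent to $\mathcal A(w)$ for a star form $w$. Conversely, every such $\mathcal A(w)$ represents an abstract $d$-rigidity matroid.
\end{lemma}

\begin{proof}
For a $d$-set $B$, let $S_B$ be the set of edges meeting $B$, so that $|S_B|=d|V|-D$. Under (A2), the circuits on the sets $B+x+y$ show that $S_B$ is spanning. They also show, for $i\notin B$, that the edges of $S_B$ avoiding $i$ span all edges avoiding $i$.

Take a representation with column space $Z$, and let $Z_i$ be the span of the columns avoiding $i$. By (A1), $S_B$ is a basis. So for every $d$-set $B\not\ni i$, the columns $ib$, $b\in B$, give a basis of $Z/Z_i$. The map $Z\to\bigoplus_i Z/Z_i$ therefore takes our matrix to some $\mathcal A(w)$ satisfying (S1) and (S2). By (S1), the support of a dependence in $\mathcal A(w)$ has minimum degree at least $d+1$. No subgraph of $S_B$ has this property, so $S_B$ remains independent and the map is injective.

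For the converse, the same degree condition shows that each $K_{d+2}$ is a circuit and that $S_B$ is independent. Hence $S_B$ is a basis.
\end{proof}

\begin{definition}[Incidence systems]
A \emph{$d$-system} $\mathcal S$ on $V$ is a $D$-dimensional space $Y$ with $d$-dimensional subspaces $U_i$, $i\in V$, such that
\begin{enumerate}
\item[(I1)] any two of them meet in a one-dimensional subspace $U_i\cap U_j=\langle u_{ij}\rangle$, and
\item[(I2)] for any $d+1$ vertices, the $D$ vectors $u_{ij}$ among them form a basis of $Y$.
\end{enumerate}
\end{definition}

Star forms and $d$-systems carry the same information. Given $w$, let $Y$ be the cokernel of $\mathcal A(w)$, of dimension $D$. Let $U_i$ be the image of block $i$, and $u_{ij}$ the common image of $w_{ij}$ and $w_{ji}$. By (S1), the $u_{ij}$ among $d+1$ vertices span the subspaces of these vertices, and hence every $U_x$. So they form a basis. It follows that block $i$ maps isomorphically onto $U_i$, and that (I1) holds.

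Conversely, given a $d$-system, let $w_{ij}$ be the coordinate vector of $u_{ij}$ in a basis of $U_i$. Then (S1) follows from (I2). The cokernel of the matrix on any $d+2$ vertices maps onto $Y$. So this matrix has rank at most $d(d+2)-D=\binom{d+2}{2}-1$, which is (S2).

\subsection{Stars and the three types}

A \emph{configuration} is an indexed family $p$ of points in a projective space $\PP^e$. We write $p\cong p'$ if a projective transformation matches $p$ with $p'$ on the indices under consideration. For a set $E$ of indices, $p/E$ is the projection of the remaining points from the span of those in $E$. The \emph{cross-ratios} of $p$ are those of quadruples in the projections $p/E\subseteq\PP^1$ with $|E|=e-1$.

\begin{lemma}\label{lem:config}
\leavevmode
\begin{enumerate}
\item[(i)] A configuration in general position is determined, up to $\cong$, by its cross-ratios.
\item[(ii)] Let $e\geq2$ and let $a,b\in J$ be distinct. Let $v$ and $v'$ be configurations in general position in $\PP^{e-1}$, indexed by $J-a$ and $J-b$, with $v/b\cong v'/a$. Up to $\cong$, there is exactly one configuration $p$ in $\PP^e$, indexed by $J$, with $p/a\cong v$ and $p/b\cong v'$.
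\end{enumerate}
\end{lemma}

\begin{proof}
Move $e+2$ of the points to the standard projective frame; if there are fewer, uniqueness is trivial. The ratio of two coordinates of any further point is a cross-ratio in the projection from the other $e-1$ coordinate points. This proves (i).

In (ii), any $e+1$ points of $p$ that include $a$ or $b$ are independent. So we may choose a frame in which $a$ and $b$ are the first two coordinate points, and then the further points have non-zero coordinates. The projection $p/a$ determines the ratios not involving the first coordinate, and $p/b$ those not involving the second. As $e\geq2$, this proves uniqueness.

For existence, choose representing vectors in $\F^e$ and an isomorphism $\theta:\F^e/\langle v_b\rangle\to\F^e/\langle v'_a\rangle$ taking the class of $v_x$ to that of $v'_x$. In the $(e+1)$-dimensional space $\{(y,y'):\theta(\bar y)=\bar y'\}$, put $p_x=(v_x,v'_x)$, $p_a=(0,v'_a)$ and $p_b=(v_b,0)$.
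\end{proof}

The \emph{star} of a vertex $a$ is the configuration $\sigma_a=(\langle u_{ax}\rangle)_{x\neq a}$ in $\PP(U_a)$. It is in general position. In terms of a representation, it consists of the columns $ax$ modulo the columns avoiding $a$, so equivalent representations have equivalent stars. The converse also holds.

\begin{lemma}\label{lem:stars}
If two star forms have equivalent stars at every vertex, then their matrices are equivalent and their $d$-systems are isomorphic.
\end{lemma}

\begin{proof}
After row operations within the blocks, $w'_{ij}=\lambda_{ij}w_{ij}$ with $\lambda_{ij}\neq0$. On a set of $d+2$ vertices, the dependence in $\mathcal A(w)$ consists of non-zero scalars $\omega_{ij}=-\omega_{ji}$ with $\sum_j\omega_{ij}w_{ij}=0$ for each $i$. Let $\omega'$ be the dependence for $w'$. By (S1), the relation at $i$ is unique up to a scalar, so $\omega'_{ij}\lambda_{ij}=s_i\omega_{ij}$ for some $s_i\neq0$. Thus $\lambda_{ij}/\lambda_{ji}=s_i/s_j$ on this set.

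It follows that the ratios $\lambda_{ij}/\lambda_{ji}$ multiply to $1$ around every triangle of $V$. So there are $t_i\neq0$ with $\lambda_{ij}/\lambda_{ji}=t_i/t_j$ for all $i,j$. Then $\lambda_{ij}/t_i$ is symmetric in $i$ and $j$, and the two matrices differ by scalings of blocks and columns.
\end{proof}

Let $\nu_e:\PP^1\to\PP^e$ be the Veronese embedding. A configuration $p$ gives rise to subspaces in three ways.
\begin{itemize}
\item[$R$:] The $p_x$ lie in $\PP^d$, $Y=\bigwedge^2\F^{d+1}$ and $U_x=p_x\wedge\F^{d+1}$. Here $u_{xy}=p_x\wedge p_y$ and $\sigma_a\cong p/a$.
\item[$H$:] The $p_x$ lie in $\PP^{d-1}$, $Y=\Sym^2\F^d$ and $U_x=p_x\F^d$. Here $u_{xy}=p_xp_y$ and $\sigma_a\cong p$.
\item[$C$:] The $p_x$ lie in $\PP^2$ and are viewed as linear forms in three variables. The space $Y$ is dual to the forms of degree $d-1$, and $U_x$ is the annihilator of the multiples of $p_x$. Here $u_{xy}$ is evaluation at the common zero of $p_x$ and $p_y$, and $\sigma_a\cong\nu_{d-1}(p/a)$.
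\end{itemize}
In each case one obtains a $d$-system if and only if $p$ is in general position. For (I2) in case $C$, note that among $d+1$ lines, the product of all but two vanishes at every pairwise intersection except one.

\begin{definition}
Let $T\in\{R,H,C\}$. A set $A\subseteq V$ with $|A|\geq d+3$ has \emph{type $T$} if some linear isomorphism carries $(U_x)_{x\in A}$ to the subspaces obtained from a configuration $p$ by construction $T$. We call $p$ a \emph{model} of $A$.
\end{definition}

By Lemma~\ref{lem:stars}, a configuration in general position is a model exactly when the stars, restricted to $A$, are as listed above. Projecting $\nu_e(t)$ from one of its points gives $\nu_{e-1}(t)$. Hence, for $|P|=d-2$, the configuration $\sigma_a/P$ is equivalent to $p/(P+a)$, $p/P$ or $p/a$ in types $R$, $H$ and $C$, respectively. By Lemma~\ref{lem:config}(i), \emph{a model of a given type is unique up to $\cong$}.

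For $d\geq3$ and $q\in V$, the images of the $U_x$ in $Y/U_q$ form a $(d-1)$-system $\mathcal S/q$ on $V-q$, with stars $\sigma_x/q$. This is the usual coning operation, reversed. If $A\ni q$ has type $T$ with model $p$, then $A-q$ has type $T$ in $\mathcal S/q$. Its model is $p/q$ in types $R$ and $H$, and $p$ in type $C$.

\subsection{Conversion to the standard representation}

\begin{lemma}\label{lem:convert}
If $V$ has type $H$ or $C$, then $\mathcal A(w)$ is equivalent to a hyperconnectivity or cofactor matrix over $\F$, respectively. If $V$ has type $R$, then it is equivalent to a rigidity matrix over $\F$ after deleting at most one vertex.
\end{lemma}

\begin{proof}
The standard matrices have the stars listed above, provided that in types $R$ and $C$ the model lies in an affine chart. By Lemma~\ref{lem:stars}, it suffices to find a suitable hyperplane at infinity. This is clear for infinite $\F$, so let $|\F|=q$ and $|V|=n$.

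In type $C$, the number of lines meeting the model is $n(q+1)-\binom n2\leq\binom{q+2}{2}<q^2+q+1$. So some line avoids it.

In type $R$, projecting from $d-1$ points gives $n-d+1\leq q+1$. The Gale dual of $d+3$ of the points consists of distinct points of $\PP^1$, so $d+3\leq q+1$. Thus $n<2q$. A random hyperplane contains a given point with probability less than $1/q$, so some hyperplane contains at most one point of the model.
\end{proof}

\section{Three-dimensional rigidity}\label{sec:three}

In a $3$-system, put $\rho_{ab}=\sigma_a/b$, a configuration in $\PP^1$. Each of the three types satisfies one of the following identities, for all distinct vertices:
\[
\text{(R)}\quad \rho_{ab}\cong\rho_{ba},\qquad\qquad
\text{(H)}\quad \rho_{ab}\cong\rho_{a'b},\qquad\qquad
\text{(C)}\quad \rho_{ab}\cong\rho_{ab'}.
\]
Each identity is a collection of equalities between cross-ratios. One such equality involves six vertices for (R), and seven for (H) and (C).

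\begin{lemma}\label{lem:recognition}
If a $3$-system with $|V|\geq7$ satisfies one of these identities, then $V-o$ has the corresponding type for every $o\in V$.
\end{lemma}

\begin{proof}
Assume (R) and fix $a,b$. Lemma~\ref{lem:config}(ii) gives a configuration $p$ in $\PP^3$ with $p/a\cong\sigma_a$ and $p/b\cong\sigma_b$. For any other $x$, the projection of $p/x$ from $a$ is $\sigma_a/x\cong\sigma_x/a$, and similarly for $b$. By uniqueness, $p/x\cong\sigma_x$. So $p$ is in general position and is a model.

Under (H), each $\sigma_a$ has the same cross-ratios as $\sigma_o$, so $\sigma_o$ is a model of $V-o$.

Under (C), the members of $\mathcal S/o$ are lines in a projective plane, no three concurrent. The dual points form a configuration $p$ with $p/a\cong\rho_{ao}$. By (C), $\sigma_a$ has the same cross-ratios as $\nu_2(p/a)$, so $p$ is a model of $V-o$.
\end{proof}

\subsection{Curves of pairwise incident planes}

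Let $K$ be algebraically closed, of characteristic other than $2$, and let $\dim_KY=6$. Let $X\subseteq\Gr(3,Y)$ be a finite union of irreducible curves, with normalization $\widetilde X$. Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $K$.

A \emph{point} will mean an $\Omega$-point $x$ of $X$ that is not defined over $K$. It lies on exactly one component, lifts uniquely to $\widetilde X$, and corresponds to a subspace $U_x$ of $Y\otimes\Omega$. Transcendence degree over $K$ defines a matroid on the points. Independence of points, circuits and the closure $\cl$ refer to this matroid.

We repeatedly use the following standard fact. If $S$ is finite, then any two points outside $\cl(S)$ on the same component are conjugate under an automorphism of $\Omega$ fixing $K$ and $S$. So statements about independent points depend only on their components.

Call $X$ \emph{incident} if every independent set of at least four points forms a $3$-system.

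\begin{proposition}\label{prop:curve}
If $X$ is incident, then one of {\rm(R)}, {\rm(H)}, {\rm(C)} holds on all independent sets of points.
\end{proposition}

From now on $X$ is incident. For independent $a,b$, the rule $x\mapsto\langle u_{ax}\rangle$ modulo $u_{ab}$ defines a morphism $\rho_{ab}:\widetilde X\to\PP^1$ over $K(a,b)$. It is non-constant on each component. We write $\cong$ for equality of such morphisms up to a M\"obius transformation.

For $x\notin\cl(a,b)$, let $\Phi_{ab}(x)$ be the fibre of $\rho_{ab}$ through $x$. It meets every component. Since $\rho_{ab}(x)$ is transcendental over $K(a,b)$, the fibre consists precisely of the points $y\notin\cl(a,b)$ with
\begin{equation}\label{eq:fibre}
u_{ay}\in\langle u_{ab},u_{ax}\rangle.
\end{equation}

\begin{lemma}\label{lem:separable}
Each $\rho_{ab}$ is separable on every component. If $\Phi_{ab}(x)=\Phi_{a'b'}(x)$ for one point $x\notin\cl(a,b,a',b')$, then $\rho_{ab}\cong\rho_{a'b'}$.
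\end{lemma}

\begin{proof}
Let $a,b,x$ be independent. Take a non-zero $K$-derivation $\partial$ of $K(x)$, and extend it trivially to the fields of the other independent points used below. Suppose $\rho_{ab}$ is inseparable on the component of $x$, so that $\partial u_{ax}\in\langle u_{ax},u_{ab}\rangle$. Replacing $b$ by an independent conjugate and intersecting gives $\partial u_{ax}\in\langle u_{ax}\rangle$. Using three independent conjugates of $a$, we see that $\partial$ preserves $U_x$. It then kills the entries of the reduced echelon basis of $U_x$. These generate $K(x)$, a contradiction.

Next, let $L$ be the algebraic closure of $K(a,b,a',b')$, and put $t=\rho_{ab}(x)$ and $t'=\rho_{a'b'}(x)$. Every automorphism of $\Omega$ over $L(t)$ permutes the common fibre, and so fixes $t'$. Moreover, $t'$ lies in the separable extension $L(x)$ of $L(t)$. Hence $t'\in L(t)$. By symmetry $t\in L(t')$, so $t'=g(t)$ for a M\"obius transformation $g$ over $L$. The fibre contains a point of each component that is transcendental over $L$. Therefore $\rho_{a'b'}=g\circ\rho_{ab}$.
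\end{proof}

We now describe the fibres by three kinds of circuits, each named after the type in which it typically occurs.
\begin{itemize}
\item A \emph{$C$-triple} is a circuit $\{a,x,y\}$ with $U_a\cap U_x\cap U_y\neq0$.
\item An \emph{$H$-triple} is a circuit $\{a,x,y\}$ such that $U_a+U_x+U_y$ is a proper subspace.
\item An \emph{$R$-quadruple} is a circuit $\{a,b,x,y\}$ whose six vectors $u_{ij}$ span a three-dimensional space.
\end{itemize}
Let $C(a,x)$, $H(a,x)$ and $R(a,b,x)$ be the sets of points $y$ completing such a circuit. All three notions are symmetric in their points, and this symmetry drives the proof.

\begin{lemma}\label{lem:fibre}
For independent $a,b,x$,
\[
\Phi_{ab}(x)=\{x\}\sqcup C(a,x)\sqcup H(b,x)\sqcup R(a,b,x).
\]
\end{lemma}

\begin{proof}
Put $\Pi=\langle u_{ab},u_{ax},u_{bx}\rangle$. By (I2), $U_b+U_x$ is a hyperplane containing $\Pi$, and
\[
U_a\cap(U_b+U_x)=U_a\cap\Pi=\langle u_{ab},u_{ax}\rangle.
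\]
So all points on the right satisfy~\eqref{eq:fibre}. The four parts are disjoint, as they involve different circuits.

Conversely, let $y\neq x$ lie in the fibre. The unique circuit in $\{a,b,x,y\}$ contains $x$ and $y$.

Suppose that it avoids $b$. Then~\eqref{eq:fibre} also holds for an independent conjugate of $b$, and so $\langle u_{ay}\rangle=\langle u_{ax}\rangle$. If the circuit avoided $a$ as well, three independent conjugates of $a$ would give $U_y=U_x$, that is, $y=x$. Hence $y\in C(a,x)$.

Suppose that the circuit is $\{b,x,y\}$. Then $u_{ay}\in U_b+U_x$ for three independent conjugates of $a$. These vectors span $U_y$, so $y\in H(b,x)$.

Finally, suppose that all four points form a circuit. We know that $u_{ay}\in\Pi$, so the image of $U_y$ modulo $\Pi$ has dimension at most $2$. The images of $U_b$ and $U_x$ are distinct and one-dimensional. If neither $u_{by}$ nor $u_{xy}$ lay in $\Pi$, we would thus have $U_y\subseteq U_b+U_x$. This is impossible, since $b,x,y$ are independent. So, say, $u_{by}\in\Pi$. The two-dimensional subspaces $\langle u_{ay},u_{by}\rangle\subseteq U_y$ and $\langle u_{ax},u_{bx}\rangle\subseteq U_x$ of $\Pi$ must meet. Hence $u_{xy}\in\Pi$, and $y\in R(a,b,x)$.
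\end{proof}

Thus a point $y\neq x$ of $\Phi_{ab}(x)$ lies in $C(a,x)$ if $y\in\cl(a,x)$, in $H(b,x)$ if $y\in\cl(b,x)$, and in $R(a,b,x)$ otherwise. In each case $x$ and $y$ are independent. In particular,
\begin{equation}\label{eq:indep}
\text{two distinct points of $C(a,x)$, or of $H(a,x)$, are independent.}
\end{equation}

The assumption on the characteristic enters through the next fact.

\begin{lemma}\label{lem:involutions}
A smooth irreducible projective curve over an algebraically closed field of characteristic other than $2$ does not have infinitely many pairwise commuting involutions.
\end{lemma}

\begin{proof}
They would generate an infinite group of exponent $2$. In genus at least $2$, the automorphism group is finite. In genus $1$, the translations form a subgroup of finite index with finite $2$-torsion. In genus $0$, we may take one involution to be $t\mapsto-t$. Its centralizer contains the maps $t\mapsto\lambda t$ as a subgroup of index $2$, and only two of these have square $1$.
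\end{proof}

\subsection{The trichotomy for curves}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
Assume that (R) fails.

\smallskip
\emph{Step 1: $C(a,x)\neq H(a,x)$ for every independent pair $a,x$.}
Suppose that equality holds for one pair, and let $a'\notin\cl(a,x)$ lie on the component of $a$. By Lemma~\ref{lem:fibre}, $\Phi_{aa'}(x)=\Phi_{a'a}(x)$. So $\rho_{aa'}\cong\rho_{a'a}$ by Lemma~\ref{lem:separable}. Comparing the fibres through any $y\notin\cl(a,a')$ gives $C(a,y)=H(a,y)$.

Now let $y,y'$ be any independent points, and move $a$ on its component so that $a\notin\cl(y,y')$. Then $\Phi_{yy'}(a)=\Phi_{y'y}(a)$, so $\rho_{yy'}\cong\rho_{y'y}$. This is (R), contrary to our assumption.

\smallskip
\emph{Step 2: every $R$-quadruple $\{i,j,a,b\}$, taken in any order, satisfies}
\begin{equation}\label{eq:key}
H(i,a)\setminus C(i,a)=C(j,b)\setminus H(j,b).
\end{equation}
The points $a$ and $b$ share a fibre of $\rho_{ji}$ and a fibre of $\rho_{ij}$. By Lemma~\ref{lem:fibre}, the first fibre minus the second is
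\[
\bigl(H(i,x)\setminus C(i,x)\bigr)\cup\bigl(C(j,x)\setminus H(j,x)\bigr),
\]
both for $x=a$ and for $x=b$. A point $k\in H(i,a)$ cannot lie in $\cl(i,b)$, since that would give $\cl(i,a)=\cl(i,k)=\cl(i,b)$. Similarly, no point of $C(j,b)$ lies in $\cl(j,a)$. This proves~\eqref{eq:key}. We also note that $\cl(i,a)\cap\cl(j,b)$ has rank at most $2+2-3=1$.

\smallskip
\emph{Step 3: $C(i,a)\cap H(i,a)=\varnothing$ for every independent pair $i,a$.}
Suppose that $k$ lies in both sets. Let $(j,b)$ be a conjugate of $(i,a)$ over $K(k)$ with $j\notin\cl(i,a)$. Since $k\in H(i,a)$ and $b\in C(j,k)$, the points $a,k,b$ lie in one fibre of $\rho_{ji}$. We have $b\notin\cl(i,a)$, because $j\in\cl(k,b)$. We also have $b\notin\cl(j,a)$, because otherwise $k\in\cl(j,b)=\cl(j,a)$ and so $j\in\cl(k,a)=\cl(i,a)$. Thus $\{i,j,a,b\}$ is an $R$-quadruple.

By Step~1, some point $k'$ lies in exactly one of $C(i,a)$ and $H(i,a)$. By~\eqref{eq:key}, applied in one of two orders, $k'\in\cl(j,b)$. So $k$ and $k'$ both lie in $\cl(i,a)\cap\cl(j,b)$ and are dependent. This contradicts~\eqref{eq:indep}.

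\smallskip
Combining the three steps with~\eqref{eq:indep}, we obtain two facts.
\begin{enumerate}
\item[(a)] Every independent pair lies in a $C$-triple or an $H$-triple.
\item[(b)] For every $R$-quadruple $\{i,j,a,b\}$, in any order, $H(i,a)=C(j,b)$. This set has at most one point.
\end{enumerate}
If there are no $H$-triples, then (a) and (b) exclude $R$-quadruples. Hence $\Phi_{ab}(x)=\{x\}\cup C(a,x)$ does not depend on $b$, and (C) holds by Lemma~\ref{lem:separable}. In the same way, (H) holds if there are no $C$-triples. We now assume that both kinds of triples exist, and derive a contradiction.

\smallskip
\emph{Step 4: small fibres.}
Call a component \emph{mixed} if it meets both a $C$-triple and an $H$-triple. Mixed components exist: apply (a) to an independent pair with one point in a $C$-triple and the other in an $H$-triple.

Let $i,j$ be independent points of a mixed component, and let $\Phi=\Phi_{ji}(x_0)$ for some $x_0\notin\cl(i,j)$. The sets $\{x\}\cup H(i,x)$, $x\in\Phi$, partition $\Phi$, and so do the sets $\{x\}\cup C(j,x)$. Each partition has a class of size at least two, because $\Phi$ meets every component. No two points share a class in both partitions.

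Some two points $a,b\in\Phi$ share a class in neither partition. Otherwise we would have two complementary graphs, each a disjoint union of cliques and each with an edge. This is impossible, since one of two complementary graphs is connected. Thus $b\in R(i,j,a)$.

We claim that $R(i,j,a)=\{b\}$. Let $b'\neq b$ be a second point of this set, and use (a) to choose $k\in H(i,a)\cup C(i,a)$. By (b), both $\{j,k,b\}$ and $\{j,k,b'\}$ are circuits, so $b'\in\cl(j,b)$. As $b$ and $b'$ share a fibre of both $\rho_{ji}$ and $\rho_{ij}$, we get $b'\in C(j,b)\cap H(j,b)$. This contradicts Step~3. Therefore
\begin{equation}\label{eq:small}
\Phi=\{a,b\}\sqcup H(i,a)\sqcup C(j,a),\qquad H(i,a)=C(j,b),\qquad C(j,a)=H(i,b).
\end{equation}
By (b), and since both partitions have a non-trivial class, $|\Phi|\in\{3,4\}$.

\smallskip
\emph{Step 5: $|\Phi|=4$ is impossible.}
In this case both partitions consist of two pairs. Since $\Phi$ meets every component, $H(i,x)$ and $C(i,x)$ are singletons for every $i$ on our mixed component and every $x\notin\cl(i)$. Denote their points by $\eta_i(x)$ and $\kappa_i(x)$.

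Let $L$ be the algebraic closure of $K(i,j)$ and let $x\notin\cl(i,j)$. The point $\eta_i(x)$ is separable over $L(x)$ by Lemma~\ref{lem:separable}, and is fixed by all automorphisms over $L(x)$. So $\eta_i$ is a rational map. Being its own inverse, it is an automorphism of $\widetilde X$ over $\Omega$. The same holds for $\kappa_i$.

The set $R(i,j,x)$ consists of a single point $y$. Applying (b) in four orders gives
\begin{equation}\label{eq:commute}
y=\kappa_j\eta_i(x)=\eta_i\kappa_j(x)=\kappa_i\eta_j(x)=\eta_j\kappa_i(x).
\end{equation}
Take an infinite independent set $I$ on the mixed component. From $\kappa_j\eta_i=\eta_j\kappa_i$ we get $\eta_j\kappa_j=\kappa_i\eta_i$ for all distinct $i,j\in I$. Using a third point of $I$, we see that $\tau=\eta_i\kappa_i=\kappa_i\eta_i$ does not depend on $i$. So $\eta_i$ commutes with $\tau$, and by~\eqref{eq:commute} with $\kappa_j$. It therefore commutes with $\eta_j=\tau\kappa_j$.

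All $\eta_i$ permute the components in the same way. They differ on each component, since $\eta_i(x)\in\cl(i,x)\setminus\cl(x)$. Fixing $i$ and varying $j$, the maps $\eta_i\eta_j$ give infinitely many commuting involutions of one component. This contradicts Lemma~\ref{lem:involutions}.

\smallskip
\emph{Step 6: $|\Phi|=3$ is impossible.}
By Step~5, we have $|\Phi|=3$ for every mixed component. Fix one, say $X_0$. After exchanging $a$ and $b$ if necessary, \eqref{eq:small} reads
\[
\Phi=\{a,k,b\},\qquad H(i,a)=C(j,b)=\{k\},\qquad C(j,a)=H(i,b)=\varnothing.
\]
The pair $(|H(i,x)|,|C(j,x)|)$ depends only on the component of $x$. It equals $(1,0)$, $(1,1)$ and $(0,1)$ for $x=a,k,b$. So these points lie on distinct components $X_a,X_k,X_b$, and $X$ has no others. Every $H$-triple through a point of $X_0$ has its remaining points on $X_a$ and $X_k$. For a $C$-triple they lie on $X_b$ and $X_k$. As $X_0$ was arbitrary, we have shown:
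\begin{enumerate}
\item[(c)] If one point of a $C$-triple or $H$-triple lies on a mixed component, then the other two lie on different components.
\end{enumerate}
The component $X_k$ is mixed. Applying (c) to $k$ in the triples $\{i,a,k\}$ and $\{j,b,k\}$ shows that $X_0\neq X_a$ and $X_0\neq X_b$. So $X_0=X_k$. Applying (c) to $a$ and $b$ in the same triples now shows that $X_a$ and $X_b$ are not mixed. Hence $X_a$ meets only $H$-triples and $X_b$ meets only $C$-triples. This contradicts (a) for the pair $a,b$.
\end{proof}

\subsection{From curves to finite systems}

We use the compactness theorem of first-order logic. We also use the fact that finitely many points of an irreducible variety of positive dimension, over an algebraically closed field, lie on an irreducible curve in that variety (see~\cite{CP16}).

\begin{proposition}\label{prop:three}
There is a constant $c_0$ such that every finite $3$-system in characteristic other than $2$ satisfies one of {\rm(R)}, {\rm(H)}, {\rm(C)} after deleting at most $c_0$ vertices.
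\end{proposition}

\begin{proof}
Call a set of $20$ vertices \emph{bad} if all three identities fail on it. A system with at least $20$ vertices that satisfies none of the identities contains a bad set. So, if the proposition is false, there are systems with arbitrarily many disjoint bad sets.

Being a $3$-system and being a bad set are first-order conditions on the coordinates of the $u_{ij}$. By compactness, there is an infinite $3$-system with infinitely many disjoint bad sets, over a field $K$ of characteristic other than $2$. We may assume that $K$ is algebraically closed.

The Zariski closure of $\{U_i\}$ in $\Gr(3,Y)$ consists of a finite set and irreducible varieties $W_1,\ldots,W_r$ of positive dimension. Each $W_s$ contains infinitely many $U_i$. Since incidence is a closed condition, any two subspaces in the closure intersect non-trivially.

Choose a bad set $B$ avoiding the finite set. Choose disjoint finite vertex sets $V_s$ covering $B$, with $|V_s|\geq4$ and $U_i\in W_s$ for $i\in V_s$. Let $X_s\subseteq W_s$ be an irreducible curve through these $U_i$, and let $X=\bigcup_sX_s$.

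Among pairwise incident tuples, being a $3$-system is an open condition. Any four independent points of $X$ specialize to four distinct members of our system, so $X$ is incident. By Proposition~\ref{prop:curve}, one of the identities holds on all independent sets. Cross-ratios are regular functions on the locus of $3$-systems, so this identity also holds on $B$. This is a contradiction.
\end{proof}

\section{Higher-dimensional rigidity}\label{sec:higher}

We now argue by induction on $d$. The difficulty is to prevent the exceptional set from growing at each step.

\subsection{Gluing and lifting}

\begin{lemma}[Gluing]\label{lem:glue}
If $A$ and $B$ have type $T$ and $|A\cap B|\geq d+3$, then $A\cup B$ has type $T$.
\end{lemma}

\begin{proof}
The model of $A\cap B$ is unique, so we may assume that the models of $A$ and $B$ agree on $A\cap B$. The two corresponding isomorphisms then differ by an automorphism of $Y$ preserving $U_x$ for all $x\in A\cap B$. It suffices to show that this automorphism is a scalar.

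It is diagonal in the basis $(u_{ij})$ given by $d+1$ of these vertices. If $x$ is a further one, then $u_{ix}$ is an eigenvector, and all its coordinates in the basis $(u_{ij})_j$ of $U_i$ are non-zero. So for each $i$ the eigenvalue at $u_{ij}$ does not depend on $j$. Hence all eigenvalues are equal.
\end{proof}

\begin{lemma}[Lifting]\label{lem:lift}
Let $d\geq4$ and $|A|\geq d+3$, and let $q,q'\notin A$ be distinct. If $A+q'$ has type $T$ in $\mathcal S/q$ and $A+q$ has type $T$ in $\mathcal S/q'$, then $A$ has type $T$ in $\mathcal S$.
\end{lemma}

\begin{proof}
Let $m$ and $m'$ be the two models, and restrict all stars to $A+q+q'$.

In types $R$ and $H$, both $m/q'$ and $m'/q$ are models of $A$ in $(\mathcal S/q)/q'$, so they are equivalent. Lemma~\ref{lem:config}(ii) gives $p$ with $p/q\cong m$ and $p/q'\cong m'$. For $x\in A$, consider $p/x$ in type $R$, and $p$ with $x$ omitted in type $H$. This configuration has the same projections from $q$ and $q'$ as $\sigma_x$, so it is equivalent to $\sigma_x$. Thus $p$ is in general position on $A$ and is a model of $A$.

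In type $C$, both $m$ and $m'$ are models of $A$ in $(\mathcal S/q)/q'$, and we may assume that they agree on $A$. Fix $x\in A$. Projecting both models from the point of $x$ gives points $t_y\in\PP^1$ for $y\in A-x+q+q'$. Each of $\sigma_x/q$ and $\sigma_x/q'$ is equivalent to $\nu_{d-2}(t)$ on its index set.

Suppose that $t_q=t_{q'}$. The construction in Lemma~\ref{lem:config}(ii), with $\theta$ the identity, then places all points indexed by $A-x$ in the hyperplane $y=y'$. This is impossible, as $\sigma_x$ is in general position. So the $t_y$ are distinct. Now $\nu_{d-1}(t)$ has the same projections from $q$ and $q'$ as $\sigma_x$, and is therefore equivalent to it. Thus $m$ is a model of $A$.
\end{proof}

\subsection{Putting it all together}

Put $c_1=c_0+1$ and $k=3(2c_1+1)(c_1+2)$.

\begin{proposition}\label{prop:all}
Let $d\geq3$. In a $d$-system on a finite set $V$ with $|V|\geq d+k$, in characteristic other than $2$, some set of at least $|V|-c_1$ vertices has type $R$, $H$ or $C$.
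\end{proposition}

\begin{proof}
For $d=3$, combine Proposition~\ref{prop:three} with Lemma~\ref{lem:recognition}.

Let $d\geq4$. By induction, for each $q\in V$ there is a set $B(q)\subseteq V-q$ of at most $c_1$ vertices such that $(V-q)\setminus B(q)$ has a type in $\mathcal S/q$. The same type $T$ occurs for at least $k/3$ vertices $q$.

Join each $q$ to the vertices of $B(q)$. Every subgraph of the resulting graph has a vertex of degree at most $2c_1$, so the graph is $(2c_1+1)$-colourable. Hence there are $m=c_1+2$ vertices $q_1,\ldots,q_m$, all giving type $T$, with $q_s\notin B(q_r)$ for all $r,s$.

By Lemma~\ref{lem:lift}, each of the sets
\[
A_{rs}=V\setminus\bigl(B(q_r)\cup B(q_s)\cup\{q_r,q_s\}\bigr)\qquad(r\neq s)
\]
has type $T$ in $\mathcal S$. Any two of them share at least $|V|-4c_1-4\geq d+3$ vertices. By Lemma~\ref{lem:glue}, their union $A$ has type $T$.

Since $m\geq3$, every $q_r$ lies in $A$. So a vertex outside $A$ belongs to at least $m-1$ of the sets $B(q_r)$. The number of such vertices is at most $mc_1/(m-1)<c_1+1$.
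\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that any $c\geq k$ works. If there are at most $d+c$ vertices, delete all but $d$ of them. The remaining columns are linearly independent, so the matrix is equivalent to the rigidity matrix of $d$ affinely independent points.

Otherwise, use Lemma~\ref{lem:star} to pass to a $d$-system. Then apply Proposition~\ref{prop:all} and Lemma~\ref{lem:convert}, deleting at most $c_1+1$ vertices in total.
\end{proof}

\section{The cofactor matroid and rigidity families}\label{sec:cofactor}

In this section the characteristic is not $2$.

\subsection{Cofactor systems have no exceptional vertices}

Call a plane configuration \emph{$N$-spread} if it contains $N$ disjoint sextuples, none of which lies on a conic.

\begin{lemma}\label{lem:four}
There is a constant $N\geq1$ with the following property. If a set $A$ in a $4$-system has type $C$ with an $N$-spread model, then $A+b$ has type $C$ for every vertex $b$.
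\end{lemma}

\begin{proof}
Let $b\notin A$, and identify $Y$ with the dual of the space of ternary cubic forms. For $a\in A$, the evaluations at the zeros of $p_a$ form a twisted cubic $\Gamma_a\subseteq\PP(U_a)$.

Suppose that $\langle u_{ab}\rangle\in\Gamma_a$ for five vertices $a$. These vectors lie in the four-dimensional space $U_b$, so we obtain five distinct points imposing dependent conditions on cubics. Such points are collinear. Then $U_b$ is the subspace that construction $C$ assigns to their line, and $A+b$ has type $C$.

Suppose now that no $N$ works. Discard at most four vertices from each counterexample and apply compactness. Over some algebraically closed field $K$, we get a $4$-system on $A+b$ with the following properties. The set $A$ is infinite and is given by construction $C$, its model $p$ is $N$-spread for all $N$, and $\langle u_{ab}\rangle\notin\Gamma_a$ for all $a\in A$.

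If the Zariski closure of $p$ is the whole plane, let $X$ be an irreducible curve through six of the points that are not on a conic. Otherwise let $X$ be the one-dimensional part of the closure. In both cases $X$ is a plane curve of degree $e\geq3$, no component of which is a line. We use the conventions of Section~\ref{sec:three} for points of $X$.

Specializing as in Proposition~\ref{prop:three}, we find that $b$ and any independent points of $X$ form a $4$-system, and that $\langle u_{ab}\rangle\notin\Gamma_a$ for every point $a$. Passing to $Y/U_b$ therefore maps $X$ onto an incident curve. By Proposition~\ref{prop:curve}, the quotient system satisfies (R), (H) or (C) on independent points.

Let $\lambda_a:\widetilde X\to\PP^1$ be the projection of $X$ from a point $a$. It has degree $e-1$. It is separable on each component, since a point common to all tangents of a component would be defined over $K$. The star of $a$ in the quotient is obtained by composing $\lambda_a$ with the projection of $\Gamma_a$ from $u_{ab}$. The latter maps $\Gamma_a$ birationally onto a plane cubic. Consequently,
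\[
\rho_{aa'}=g_{aa'}\circ\lambda_a,\qquad\deg g_{aa'}=2,
\]
where $g_{aa'}$ is the projection of this cubic from the point corresponding to $a'$. Projections of a plane cubic from distinct general points have different general fibres. So (C) fails.

Let $a,a',a''$ be independent. Under (R) we have $\rho_{aa'}\cong\rho_{a'a}$, and under (H) we have $\rho_{aa''}\cong\rho_{a'a''}$. In either case, some morphism has degree $2$ over both $\lambda_a$ and $\lambda_{a'}$. Its general fibre is a union of two fibres of $\lambda_a$, and also a union of two fibres of $\lambda_{a'}$.

A general fibre of $\lambda_a$ meets a fibre of $\lambda_{a'}$ in at most one point, as they lie on different lines. Hence $e-1=2$, and $X$ is an irreducible cubic. The covering involutions of $\lambda_a$ and $\lambda_{a'}$ act on the four-point fibre as distinct involutions without fixed points, so they commute. Letting $a$ range over an infinite independent set contradicts Lemma~\ref{lem:involutions}.
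\end{proof}

\begin{proposition}\label{prop:noexception}
Let $d\geq4$. If a $d$-system on a finite set $V$ has a set $A$ of type $C$ with $|A|\geq d+6N+3$ and an $N$-spread model, then $V$ has type $C$.
\end{proposition}

\begin{proof}
For $d=4$, use Lemmas~\ref{lem:four} and~\ref{lem:glue}. For $d\geq5$, choose four vertices $q_1,\ldots,q_4\in A$ outside the $N$ sextuples. In $\mathcal S/q_r$, the set $A-q_r$ satisfies the hypothesis, so by induction $V-q_r$ has type $C$ there. By Lemma~\ref{lem:lift}, both $V\setminus\{q_1,q_2\}$ and $V\setminus\{q_3,q_4\}$ have type $C$ in $\mathcal S$. Lemma~\ref{lem:glue} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cofactor}]
Put $c=k+c_1+6N+3$, and suppose that (i) fails. As in the proof of Theorem~\ref{thm:main}, there are more than $d+c$ vertices. The set $A$ given by Proposition~\ref{prop:all} must have type $C$.

Suppose that its model $p$ is not $N$-spread. After deleting fewer than $6N$ further vertices, every six points lie on a conic, and so all points lie on one smooth conic. Projection from any point of this conic identifies it with $\PP^1$, so the configurations $p/a$ all come from a single configuration $t$ in $\PP^1$. Then $\nu_{d-1}(t)$ is a model of type $H$, and (i) holds after all.

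So $p$ is $N$-spread, and (ii) follows from Proposition~\ref{prop:noexception} and Lemma~\ref{lem:convert}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maximal}]
The graph $K_{6,6}$ is dependent in the generic $4$-rigidity and $4$-hyperconnectivity matroids, and independent in the generic $4$-cofactor matroid. For each of the three kinds, a graph is independent in dimension $d$ if and only if its cone is independent in dimension $d+1$. See~\cite[Section~11]{Whi96}, \cite{Kal85} and the summary in~\cite[Section~2]{BT26}. Hence $G_d$, which has $d+8$ vertices, is dependent in $R_{d,n}$ and $H_{d,n}$ and independent in $C_{d,n}$.

If all copies of $G_d$ are $M$-independent, this rules out (i) in Theorem~\ref{thm:cofactor}. So $M$ is represented by a cofactor matrix, and $M\preceq C_{d,n}$. If $C_{d,n}\preceq M$, then all copies of $G_d$ are $M$-independent, and so $M=C_{d,n}$.
\end{proof}

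\subsection{Representable families}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
The restriction of $M_{n+c}$ to any $n$ vertices is $M_n$. By Theorem~\ref{thm:main}, each $M_n$ is therefore represented by a standard matrix. One kind of matrix occurs for infinitely many $n$, and hence for all $n$.

By compactness, there are parameters $p_1,p_2,\ldots$ in general position, over an algebraically closed field $K$, such that a labelled graph is independent in the corresponding matrix exactly when it belongs to $\mathcal F$. If all $M_n$ are representable in characteristic $0$, we may take $K$ of characteristic $0$.

Let $X$ be a positive-dimensional irreducible component of the Zariski closure of $\{p_i\}$. The $p_i$ lying in $X$ are dense in it, and $X$ spans its ambient space by general position. A graph $G$ on $v$ vertices is independent at generic points of $X$ if and only if one of the relevant minors does not vanish identically on $X^v$. Tuples of distinct parameters are dense in $X^v$, so this happens exactly when $G\in\mathcal F$. This proves the first assertion, and the containment in a generic family follows.

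Now let $K$ have characteristic $0$, and take an irreducible curve in $X$ with the same span as $X$. Let $t$ be a local parameter at a general point of it. The Wronskian does not vanish there. So after an affine change of coordinates (a linear one for hyperconnectivity), the coordinates of the curve are $t^r+O(t^{r+1})$. Here $r$ ranges over $1,\ldots,d$ for rigidity, over $0,\ldots,d-1$ for hyperconnectivity, and over $1,2$ in the cofactor case.

Give vertex $i$ the parameter $\varepsilon t_i$, and divide the coordinate with exponent $r$ by $\varepsilon^r$. By Lemma~\ref{lem:stars}, these coordinate changes do not alter the matroid. At $\varepsilon=0$ the coordinates become $t_i^r$. Hence every graph that is independent for the limiting parameters belongs to $\mathcal F$.

In all three cases the limiting stars are $\nu_{d-1}((t_i)_i)$. By Lemma~\ref{lem:stars}, the limit is thus always the rigidity matroid of the moment curve. This last coincidence is due to Crespo Ruiz and Santos~\cite{CS23}.
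\end{proof}

\section{Two examples}\label{sec:examples}

Both examples concern representations, as does Theorem~\ref{thm:main}.

\subsection{An exceptional vertex}

Let $d=3$, and let $s_x,t_x$ be algebraically independent over $\mathbb Q$. In two copies $E,E'$ of the plane, put $\alpha_x=(1,s_x)$ and $\beta_x=(1,t_x)$. Apply construction $R$ to the points $p_x=\alpha_x\otimes\beta_x$ of a quadric. Then
\[
Y=\textstyle\bigwedge^2(E\otimes E')=\Sym^2E\oplus\Sym^2E',\qquad
u_{xy}=\bigl((t_y-t_x)\alpha_x\alpha_y,\ (s_y-s_x)\beta_x\beta_y\bigr).
\]
Add a vertex $o$ with $U_o=\Sym^2E\oplus0$. It meets $U_x$ in $\langle(\alpha_x^2,0)\rangle$. For three vertices $x,y,z$, the squares $\alpha_x^2,\alpha_y^2,\alpha_z^2$ form a basis of $\Sym^2E$, and the products $\beta_x\beta_y,\beta_x\beta_z,\beta_y\beta_z$ form a basis of $\Sym^2E'$. So we still have a $3$-system.

Here $\rho_{ox}\cong(s_y)_y$ and $\rho_{xo}\cong(t_y)_y$, so (R) fails. Identity (H) would force $\rho_{zx}\cong(s_y)_y$, and (C) would force $\rho_{xz}\cong(t_y)_y$. But the cross-ratios of $p/\{x,z\}$ are unchanged when the variables $s$ and $t$ are exchanged, so neither holds. For any number $n\geq7$ of vertices, this representation is therefore equivalent to no standard matrix.

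\subsection{A fourth construction in characteristic two}

Let $d\geq3$, and let $t_x$, $x\in V$, be algebraically independent over $\F_2$. Put $\tau_x=t_x+1$ and $\tau_S=\sum_{x\in S}\tau_x$. Define
\[
w_{ax}=\bigl(f,f^2,f^4,\ldots,f^{2^{d-1}}\bigr),\qquad\text{where } f=\tau_x(\tau_x+t_a).
\]
For a $d$-set $B\not\ni a$, Moore's determinant formula gives
\[
\Delta_a(B):=\det(w_{ax})_{x\in B}=\prod_{\varnothing\neq S\subseteq B}\tau_S(\tau_S+t_a)\neq0,
\]
which is (S1). Since $\tau_S+t_a=\tau_{S+a}+1$, we have $t_a\Delta_a(B)=\gamma(B)\,z(B+a)$, where
\[
\gamma(B)=\prod_{\varnothing\neq S\subseteq B}\frac{\tau_S}{\tau_S+1},\qquad
z(B')=\prod_{\varnothing\neq S\subseteq B'}(\tau_S+1).
\]
For a $(d+2)$-set $J$, put $\omega_{ij}=\gamma(J-i-j)\,z(J-i)\,z(J-j)$. This is symmetric in $i$ and $j$, and by Cramer's rule
\[
\sum_{j\in J-i}\omega_{ij}w_{ij}=t_i\,z(J-i)\sum_{j\in J-i}\Delta_i(J-i-j)\,w_{ij}=0.
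\]
So (S2) holds, and $\mathcal A(w)$ represents an abstract $d$-rigidity matroid.

For $|P|=d-2$, the projection $\sigma_a/P$ is given by $x\mapsto\prod_{v\in\Lambda}(\tau_x+v)$, where $\Lambda$ is the $\F_2$-span of $t_a$ and the $t_y+1$, $y\in P$. This polynomial is additive in $\tau_x$, so each cross-ratio is a quotient of products of factors $\tau_x+\tau_{x'}+v$ with $v\in\Lambda$. By unique factorization, the cross-ratio determines $\Lambda$.

The space $\Lambda$ changes if we exchange $a$ with a vertex of $P$, if we replace $a$, or if we replace a vertex of $P$. These three operations preserve cross-ratios in types $R$, $H$ and $C$, respectively. Hence no set of $d+4$ vertices has any of the three types, and Theorem~\ref{thm:main} is false in characteristic $2$. We leave the classification in this characteristic open.

\end{document}
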